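\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\com}{\mathbb{C}}
\newcommand{\rea}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\xsa}{{X_{sa}}}
\newcommand{\opc}{\mathrm{Op}^c_{\xsa}}
\newcommand{\ot}{\mathcal{O}^t_{\xsa}}
\newcommand{\sol}{\mathscr{S}ol}
\newcommand{\solt}{\mathscr{S}ol^t}
\newcommand{\RH}{R\mathcal{H}om}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\proofend}{\hfill$\Box$\par\medskip}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{\bf An elementary proof of the existence theorem for tempered
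solutions of $\D$-modules on complex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G.~Morando proved that, for a holonomic $\D$-module $\M$ on a complex
curve, the inclusion of tempered holomorphic functions into all
holomorphic functions induces an isomorphism
$$ H^1(\solt(\M))\overset{\sim}{\lra}H^1(\sol(\M)) $$
of sheaves on the subanalytic site. We give a short proof which uses
neither the Hukuhara--Turrittin Theorem nor any other normal form. An
integration by parts and the Hahn--Banach Theorem solve the equation
along an arc, and the maximum principle leads from arcs to open sets. We
also recover the $\rea$-constructibility of $\solt(\M)$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Near an irregular singular point, solutions of a linear differential
equation with prescribed growth are classically obtained in two steps.
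The Hukuhara--Turrittin Theorem (\cite{wasow}) diagonalizes the equation
on small sectors. The resulting scalar equations are then integrated
along paths adapted to their exponential factors (see for example
\cite{rs} and \cite{honda}).

With the sheaf $\ot$ of tempered holomorphic functions, M.~Kashiwara and
P.~Schapira (\cite{ast}, \cite{arx}) made it possible to pose the
problem on arbitrary subanalytic open sets. Let $X$ be a complex curve
and $\rho:X\to\xsa$ the morphism to its subanalytic site. A holonomic
$\D_X$-module $\M$ has two complexes of solutions on $\xsa$,
$$ \solt(\M):=\RH_{\rho_!\D_X}(\rho_!\M,\ot)\ ,\qquad
   \sol(\M):=R\rho_*\RH_{\D_X}(\M,\O_X)\ . $$
The main theorem of G.~Morando's paper \cite{mor} says that
\begin{equation}\label{eq_main}
H^1(\solt(\M))\lra H^1(\sol(\M))
\end{equation}
is an isomorphism. Its analytic content is an existence theorem for a
first order system $P$ with a singular point at $0$. Near $0$, any
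subanalytic open set not containing $0$ has a finite covering $\{U_j\}$
such that $P$ is surjective on each $\ot(U_j)^m$.

The proof in \cite{mor} covers the given set by intersections of
biholomorphic images of sectors. It combines the Hukuhara--Turrittin
Theorem, N.~Honda's estimates on sectors, a pull-back theorem for $\ot$,
the vanishing of the higher cohomology of $\ot$ and Kashiwara's
comparison theorem for regular modules. Later work offers a second
route, since A.~D'Agnolo and M.~Kashiwara (\cite[Section 6]{dk}),
extending an example of \cite{arx}, computed the tempered de Rham
complex of every exponential module. The passage from exponential
modules to general ones again requires the Hukuhara--Turrittin Theorem,
in both its formal and its asymptotic part.

In this paper we prove the existence theorem (Theorem \ref{thm_cov}) and
the isomorphism \eqref{eq_main} (Theorem \ref{thm_main}) without any of
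these results. Exponential factors and Stokes directions do not appear,
and regular and irregular points are treated alike. The argument has two
steps.
\begin{enumerate}
\item Along an analytic arc ending at $0$, linear algebra provides a
Hermitian form, in general indefinite, which increases along the
solutions of the adjoint system. This gives an a priori estimate and, by
duality, a solution of moderate growth along the arc.
\item Given two arcs bounding a thin region, Cauchy's Theorem shows that
one solution has moderate growth along both. The maximum principle then
bounds it in between.
\end{enumerate}
Apart from textbook analysis, we take for granted only three standard
facts on subanalytic sets (Theorem \ref{thm_review}) and the basic
properties of $\ot$ and of coherent $\D$-modules recalled in Subsections
\ref{sub_site}, \ref{sub_ot} and \ref{sub_dmod}.

Several ingredients have antecedents. Solvability on a real interval at
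a singular point goes back to A.~N.~Kuznetsov (\cite{kuz}) and
B.~Malgrange (\cite{mal}), and we claim no priority for the results of
Subsection \ref{sub_interval}. Indefinite Lyapunov forms are a standard
tool in the theory of dichotomies (\cite{coppel}, \cite{kulik}); we
produce one from Lagrange's identity for the adjoint operator. Matching
two solutions by integrating against solutions of the adjoint system is
the mechanism of K.~J.~Palmer's Fredholm alternative (\cite{palmer}),
and the integrals involved are of the kind studied by S.~Bloch and
H.~Esnault (\cite{be}). The use of cell decompositions and of
\L ojasiewicz's Inequality, and the plan of Subsection \ref{sub_rc},
come from \cite{mor}.

The paper is organized as follows.

In \textbf{Section \ref{sec_sub}} we cut a plane subanalytic open set
into pieces bounded by two arcs and we choose coordinates on each piece.

In \textbf{Section \ref{sec_temp}} we review sheaves on $\xsa$ and we
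express temperedness in these coordinates.

In \textbf{Section \ref{sec_ex}} we carry out the two steps above and
obtain the existence theorem.

In \textbf{Section \ref{sec_dmod}} we deduce the isomorphism
\eqref{eq_main} and the $\rea$-constructibility of $\solt(\M)$.

\section{Subanalytic sets}\label{sec_sub}

The first subsection lists the classical facts that we need. The second
applies them to open subsets of a sector. We write $z=x+iy$. The letter
$C$ denotes positive constants which do not depend on the variable point
and may change from line to line.

\subsection{Review on subanalytic sets}

We refer to \cite{bm} for the definition and the elementary properties
of subanalytic sets. A function is called subanalytic if its graph is.

\begin{thm}\label{thm_review}
\begin{enumerate}
\item[(i)] Let $Z\subset\rea^2$ be bounded and subanalytic. There are
$\ep>0$ and bounded continuous subanalytic functions
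$\zeta_1<\dots<\zeta_l$ on $]0,\ep[$ such that $Z\cap\{0<x<\ep\}$ is the
union of some of their graphs and of some of the open bands between
consecutive graphs.
\item[(ii)] If $\zeta$ is a bounded subanalytic function on $]0,\ep[$,
there is an integer $q\geq1$ such that $\zeta(\tau^q)$ is given by a
convergent power series for small $\tau>0$.
\item[(iii)] If $f,g$ are continuous subanalytic functions on a compact
subanalytic set and $f^{-1}(0)\subset g^{-1}(0)$, then $|g|^r\leq C|f|$
for some $r>0$.
\end{enumerate}
\end{thm}

Part (i) is the cell decomposition of the plane
(\cite[Theorem 2.10]{coste}). Part (ii) is the Puiseux expansion: apply
the Curve Selection Lemma (\cite[Proposition 8.2.3]{som}) to the graph
of $\zeta$ and reparametrize the curve so that $x=\tau^q$. Part (iii) is
\L ojasiewicz's Inequality (\cite[Theorem 6.4]{bm}).

\subsection{Subanalytic subsets of a sector}\label{sub_horn}

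For an integer $N\geq1$, set $S_N:=\{x+iy;\ (N+1)|y|<x\}$. On $S_N$ we
have $(N+1)|\arg z|<1$, hence
\begin{equation}\label{eq_sector}
\re z^{-N-1}\geq\tfrac12\,|z|^{-N-1}\ .
\end{equation}

\begin{df}
A \emph{horn} is a set
$$ V=\{x+iy;\ 0<x<\ep,\ \alpha(x)<y<\beta(x)\}\ , $$
where $\alpha<\beta$ on $]0,\ep[$ and, for some integer $q\geq1$, the
functions $\alpha(\tau^q)$ and $\beta(\tau^q)$ are real analytic on the
closed interval $[0,\ep^{1/q}]$.
\end{df}

\begin{lem}\label{lem_horns}
Let $U\subset S_N$ be bounded, open and subanalytic in $\com$. There is
$r\geq0$ such that, for all small $\ep>0$, $U\cap\{x<\ep\}$ is a
disjoint union of $r$ horns.
\end{lem}

\emph{Proof.} Apply Theorem \ref{thm_review} (i). Since $U$ is open,
whenever it contains one of the graphs it contains the two adjacent
bands, and we merge the three into one band. By Theorem \ref{thm_review}
(ii), the resulting bands are horns for all small $\ep$.
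\proofend

Let $V\subset S_N$ be a horn. We parametrize it by the square
$Q:=\,]0,2[\,\times\,]-1,1[$, setting
$$ \Phi(t,s):=x+i\Big(\frac{1-s}2\,\alpha(x)+\frac{1+s}2\,\beta(x)\Big)\ ,
\qquad x=\ep\,(t/2)^q\ . $$
The map $\Phi$ is real analytic on $\overline Q$, sends $\partial Q$
into $\partial V$ and is a homeomorphism from $Q$ onto $V$. In
particular $V$ is subanalytic and simply connected. For
$z=\Phi(t,s)\in V$, let
$$ \sigma(z):=\min\{t,\ 2-t,\ 1-|s|\} $$
be the distance from $(t,s)$ to $\partial Q$. We call \emph{lens} of $V$
the set
$$ L:=\big\{\Phi(t,s);\ 0<t\leq1,\ |s|\leq1-t^{qN}\big\}\subset V\ . $$
The set $L\cup\{0\}$ is compact. Its boundary consists of the two
analytic arcs
$$ \gamma_\pm(t):=\Phi\big(t,\pm(1-t^{qN})\big)\qquad(0\leq t\leq1)\ , $$
which both go from $0$ to $z_0:=\Phi(1,0)$. Since $x\leq|z|\leq2x$ on
$S_N$, the ratio $|z|/t^q$ lies between two positive constants. Moreover
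$\sigma\leq t$ on $V$ and $\sigma\geq t^{qN}$ on $L$. Hence
\begin{equation}\label{eq_sigma}
\sigma(z)^q\leq C|z|\ \text{ on }V\ ,\qquad
|z|^N\leq C\sigma(z)\ \text{ on }L\ .
\end{equation}

\section{Tempered holomorphic functions}\label{sec_temp}

The first subsection recalls the subanalytic site of a complex curve $X$
and gives a test for isomorphisms of sheaves on it. The second recalls
the sheaf $\ot$. The reference for both is \cite{ast}.

\subsection{The subanalytic site}\label{sub_site}

Let $\opc$ be the family of relatively compact subanalytic open subsets
of $X$. These are the open sets of the site $\xsa$, and its coverings
are those having a finite subcovering. For a sheaf $G$ on $\xsa$,
$U\in\opc$ and $p\in X$, set
$$ G_{U,p}:=\varinjlim_{W}\,G(U\cap W)\ , $$
where $W\in\opc$ ranges over the neighborhoods of $p$. If $p\in U$, this
is the ordinary stalk $(\rho^{-1}G)_p$, which is an exact functor of
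$G$.

\begin{lem}\label{lem_test}
Let $G\to G'$ be a morphism of sheaves of vector spaces on $\xsa$. If
$G_{U,p}\to G'_{U,p}$ is bijective for all $U$ and $p$, then $G\to G'$
is an isomorphism.
\end{lem}

\emph{Proof.} Since $\overline U$ is compact, a section of the kernel
over $U$ vanishes on the members of a finite covering of $U$. For the
same reason a section of $G'$ over $U$ lifts to $G$ on the members of a
finite covering.
\proofend

\subsection{The sheaf $\ot$}\label{sub_ot}

On a curve, $R\rho_*\O_X\simeq\rho_*\O_X$, and $\ot$ is a subsheaf of
$\rho_*\O_X$ stable under differential operators. If $U\in\opc$ is
relatively compact in a coordinate disc, then $\ot(U)$ consists of the
$g\in\O_X(U)$ such that
$$ |g(z)|\leq C\,\mathrm{dist}(z,\partial U)^{-M} $$
for some $M\geq0$. Such functions are called \emph{tempered}. If
$0\notin U$, multiplication by $z$ is bijective on $\ot(U)$, because
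$|z|\geq\mathrm{dist}(z,\partial U)$.

\begin{lem}\label{lem_temp}
A holomorphic function $g$ on a horn $V\subset S_N$ is tempered if and
only if $|g|\leq C\sigma^{-M}$ for some $M\geq0$.
\end{lem}

\emph{Proof.} On $\overline Q$, the continuous subanalytic functions
$\mathrm{dist}(\cdot,\partial Q)$ and
$\mathrm{dist}(\Phi(\cdot),\partial V)$ both vanish exactly on
$\partial Q$. Apply Theorem \ref{thm_review} (iii) in both directions.
\proofend

\section{Existence theorem}\label{sec_ex}

In the first subsection we solve a system on a real interval with a pole
at one end. In the second we apply the result to the two sides of a lens
and obtain tempered solutions on horns. Vectors carry the Hermitian norm
and matrices the operator norm. We write $A^*$ for the conjugate
transpose of $A$ and $I$ for the identity matrix.

\subsection{Systems on an interval}\label{sub_interval}

A function on $]0,1]$ is called \emph{moderate} if it is $O(t^{-k})$ for
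some $k$. Let $A$ be a continuous complex $m\times m$ matrix on $]0,1]$
which is meromorphic at $0$, that is, given near $0$ by a convergent
Laurent series with finitely many negative powers.

\begin{lem}\label{lem_form}
There exist on $]0,1]$ a moderate Hermitian matrix $H$ of class
$\mathcal C^1$ and a continuous function $f\geq2|A|$ such that
\begin{equation}\label{eq_form}
H'-AH-HA^*=fI\ .
\end{equation}
\end{lem}

\emph{Proof.} It is enough to find $H$ and $f$ near $0$. Indeed, we can
then extend $f$ continuously with $f\geq2|A|$, and extend $H$ as a
solution of the linear equation \eqref{eq_form}.

Let $\mathbb K$ be the field of germs at $0$ of meromorphic functions
which are real for real $t$. Let $\mathcal H$ be the space of germs of
meromorphic matrices which are Hermitian for real $t$. It has dimension
$m^2$ over $\mathbb K$. The map $\nabla H:=H'-AH-HA^*$ sends
$\mathcal H$ to itself and satisfies $\nabla(aH)=a'H+a\nabla H$ for
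$a\in\mathbb K$. By induction on $j$,
$$ a\,\nabla^jI\equiv(-1)^ja^{(j)}I\quad\text{modulo }\nabla\mathcal H\ . $$
Since $\mathcal H$ has finite dimension, there is a relation
$\sum_ja_j\nabla^jI=0$ with $a_j\in\mathbb K$ not all zero. Multiplying
it by $t^{-n}$ we find that, for every integer $n$,
$$ f_nI\in\nabla\mathcal H\ ,\qquad\text{where}\quad
   f_n:=\sum_j(-1)^j\big(t^{-n}a_j\big)^{(j)}\ . $$
Let $e:=\min_j(\mathrm{ord}_0\,a_j-j)$ and let $c_j$ be the coefficient
of $t^{e+j}$ in $a_j$. The $c_j$ are not all zero, and
$$ f_n=\chi(n)\,t^{e-n}+O(t^{e-n+1})\ ,\qquad
   \chi(n):=\sum_jc_j\prod_{i=1}^j(n-e-i)\ . $$
The products have distinct degrees in $n$, so the polynomial $\chi$ is
not zero. Hence, for $n$ large, $f_n$ has a pole of higher order than
$A$. One of the two real functions $\pm f_n$ is then at least $2|A|$ for
small $t>0$, and we take it as $f$.
\proofend

Let $\mathcal G$ be the space of continuous integrable functions
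$g:\,]0,1]\to\com^m$, with the norm $\|g\|:=\int_0^1|g|\,dt$. Consider
the equation
\begin{equation}\label{eq_real}
u'=Au+g\ .
\end{equation}
From now on $u,w,g$ are column vectors and $v,\phi,\psi$ are row
vectors.

\begin{prop}\label{prop_interval}
\begin{enumerate}
\item[(i)] There are $k$ and $C$ such that, for every $g\in\mathcal G$,
\eqref{eq_real} has a solution with $|u(t)|\leq Ct^{-k}\|g\|$.
\item[(ii)] Let $v'=-vA$. Suppose that $vw=0$ for every moderate
solution of $w'=Aw$. Then $v$ is bounded and, for every $g\in\mathcal G$
and every moderate solution $u$ of \eqref{eq_real},
\begin{equation}\label{eq_pairing}
v(1)u(1)=\int_0^1vg\,dt\ .
\end{equation}
\end{enumerate}
\end{prop}

\emph{Proof.} \emph{(i)} Take $H$ and $f$ from Lemma \ref{lem_form}, and
$k$ with $|H|+1\leq Ct^{-k}$. Let $\phi$ be of class $\mathcal C^1$ with
compact support in $]0,1[$, and set $\psi:=\phi'+\phi A$. By
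\eqref{eq_form},
$$ (\phi H\phi^*)'=f|\phi|^2+2\,\re(\psi H\phi^*)\ . $$
Integration gives $\int f|\phi|^2\leq2\int|H||\psi||\phi|$. Since
$f\geq2|A|$, we also have
$\big|(|\phi|^2)'\big|\leq f|\phi|^2+2|\psi||\phi|$. Therefore
$\sup|\phi|^2\leq2\int(|H|+1)|\psi||\phi|$, and so
$$ \sup|\phi|\leq C\int_0^1t^{-k}|\psi|\,dt\ . $$
It follows that $t^{-k}\psi\mapsto-\int\phi g$ is a well defined linear
form of norm at most $C\|g\|$ on a subspace of $L^1(]0,1[)^m$. By the
Hahn--Banach Theorem, there is a measurable $u$ with
$|t^ku|\leq C\|g\|$ and
$$ \int_0^1(\phi'+\phi A)\,u\,dt=-\int_0^1\phi g\,dt
   \qquad\text{for all }\phi\ . $$
Thus $u$ is a locally bounded weak solution of \eqref{eq_real}. Hence it
is a classical solution, and it extends to $t=1$.

\emph{(ii)} By the hypothesis on $v$, the number $\lambda(g):=v(1)u(1)$
does not depend on the choice of the moderate solution $u$. So $\lambda$
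is a linear form on $\mathcal G$, and it is continuous by (i). If $g$
vanishes near $0$, we may take for $u$ the solution vanishing near $0$,
and $(vu)'=vg$ gives \eqref{eq_pairing}. Hence
$|\int vg|\leq C\|g\|$ for all such $g$, which forces $|v|\leq C$. Both
sides of \eqref{eq_pairing} are now continuous in $g$. They agree on a
dense subspace of $\mathcal G$, hence everywhere.
\proofend

\subsection{Existence theorem for tempered holomorphic functions}

Let $X\subset\com$ be an open disc centered at $0$, let $N\geq1$ and let
\begin{equation}\label{eq_P}
P:=\frac d{dz}-B(z)\ ,
\end{equation}
where $z^NB(z)$ is an $m\times m$ matrix holomorphic on $X$. In the next
two statements $V\subset S_N$ is a horn relatively compact in $X$, and
we use the notation of Subsection \ref{sub_horn}. We first show that the
growth of a solution can be read on the two arcs $\gamma_\pm$.

\begin{lem}\label{lem_arcs}
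Let $u\in\O_X(V)^m$ be such that $Pu$ is tempered, and let $k\geq0$ be
an integer. If $z^ku$ is bounded along $\gamma_+$ and $\gamma_-$, then
$z^ku$ is bounded on $L$ and $u$ is tempered on $V$.
\end{lem}

\emph{Proof.} By Lemma \ref{lem_temp}, $|Pu|\leq C\sigma^{-M}$. Join
$z=\Phi(t,s)\in V$ to $z_0$ by moving first $s$ to $0$ and then $t$ to
$1$. The length of this path is bounded independently of $z$, and along
it $\sigma\geq\sigma(z)$ and $|B|\leq Ct^{-qN}$. Let $z'$ be a point of
the path and $\ell$ the length of the part between $z$ and $z'$.
Gronwall's Lemma gives
\begin{equation}\label{eq_gronwall}
|u(z)|\leq\big(|u(z')|+C\sigma(z)^{-M}\big)\exp\big(C\ell\,t^{-qN}\big)\ .
\end{equation}

Take first $z'=z_0$. By \eqref{eq_sigma} we get
$|u(z)|\leq C\exp(C|z|^{-N})$ on $L$, and the Phragm\'en--Lindel\"of
argument applies. Namely, for $\eta>0$, \eqref{eq_sector} shows that
$z^ku(z)\exp(-\eta z^{-N-1})$ tends to $0$ as $z\to0$ in $L$. By the
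maximum principle, its norm on $L$ is at most the supremum of $|z^ku|$
along $\gamma_\pm$. Letting $\eta\to0$, we see that $z^ku$ is bounded on
$L$.

Now take for $z'$ the first point of the path lying in $L$. If $t\leq1$,
it is reached by moving $s$ by at most $t^{qN}$, so
$\ell\leq Ct^{qN}$. If $t>1$, the same inequality holds because $\ell$
is bounded. Thus the exponential in \eqref{eq_gronwall} is bounded.
Further, by \eqref{eq_sigma},
$$ |u(z')|\leq C|z'|^{-k}\leq C\sigma(z')^{-qk}\leq C\sigma(z)^{-qk}\ . $$
Hence $u$ is tempered, by Lemma \ref{lem_temp}.
\proofend

\begin{prop}\label{prop_horn}
The map $P:\ot(V)^m\to\ot(V)^m$ is surjective.
\end{prop}

\emph{Proof.} Let $g\in\ot(V)^m$. By Lemma \ref{lem_temp} and
\eqref{eq_sigma}, $z^ng$ is bounded on $L$ for some integer $n$.
Replacing $u$, $g$, $B$ by $z^nu$, $z^ng$, $B+nz^{-1}I$ preserves the
equation $Pu=g$, the integer $N$ and temperedness. So we may suppose
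that $g$ is bounded on $L$.

Pulling back $Pu=g$ by $\gamma_\pm$ gives an equation \eqref{eq_real},
with $A=(B\circ\gamma_\pm)\gamma_\pm'$ meromorphic at $0$ and with the
bounded right-hand side $(g\circ\gamma_\pm)\gamma_\pm'$. Since $V$ is
simply connected, the Cauchy problem at $z_0$ has a unique holomorphic
solution on $V$. So the solutions along $\gamma_\pm$ are exactly the
restrictions of the solutions on $V$. By Proposition
\ref{prop_interval} (i), there are $u_+,u_-\in\O_X(V)^m$ such that
$Pu_\pm=g$ and $u_\pm$ is moderate along $\gamma_\pm$.

Let $E$ be the $m$-dimensional space of solutions of $Pw=0$ on $V$, and
$E_\pm$ the subspace of those which are moderate along $\gamma_\pm$. We
claim that
\begin{equation}\label{eq_claim}
u_+-u_-\in E_++E_-\ .
\end{equation}
Every linear form on $E$ is given by $w\mapsto vw$, where $v$ is a
solution of $v'=-vB$ on $V$; the function $vw$ is constant. Suppose that
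this form vanishes on $E_++E_-$. By Proposition \ref{prop_interval}
(ii), $v$ is bounded along both arcs and
$$ v(z_0)\big(u_+(z_0)-u_-(z_0)\big)
   =\int_{\gamma_+}vg\,dz-\int_{\gamma_-}vg\,dz\ . $$
Lemma \ref{lem_arcs}, applied with $k=0$ to the operator
$\frac d{dz}+B^{T}$ and to its solution $v^{T}$, shows that $v$ is
bounded on $L$. Hence so is $vg$. By Cauchy's Theorem, the right-hand
side above is the limit as $\tau\to0$ of the integral of $vg\,dz$ over
the segment from $\gamma_+(\tau)$ to $\gamma_-(\tau)$. This segment lies
in $L$ and its length tends to $0$, so the limit is $0$. This proves
\eqref{eq_claim}.

Write $u_+-u_-=w_+-w_-$ with $w_\pm\in E_\pm$. Then
$u:=u_+-w_+=u_--w_-$ solves $Pu=g$ and is moderate along both arcs.
Since $|\gamma_\pm(t)|\leq Ct$, some $z^ku$ is bounded along both. By
Lemma \ref{lem_arcs}, $u$ is tempered on $V$.
\proofend

\begin{thm}\label{thm_cov}
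Let $U\in\opc$ with $0\notin U$. There are a subanalytic open
neighborhood $W\subset X$ of $0$ and finitely many simply connected sets
$U_j\in\opc$, with union $U\cap W$, such that
$$ P:\ot(U_j)^m\lra\ot(U_j)^m $$
is surjective for every $j$.
\end{thm}

\emph{Proof.} Finitely many rotated sectors $e^{i\theta_l}S_N$ cover
$\com\setminus\{0\}$, and a rotation of the coordinate preserves the
form of $P$ up to a constant factor. Set
$T_l:=e^{i\theta_l}(S_N\cap\{x<\ep\})$ and $W:=\{0\}\cup\bigcup_lT_l$.
The set $W$ is open, since it contains the disc $\{|z|<\ep\}$. For $\ep$
small, Lemma \ref{lem_horns} shows that each $U\cap T_l$ is a finite
union of rotated horns. Proposition \ref{prop_horn} applies to each of
them.
\proofend

Multiplication by $z$ is bijective on $\ot(U_j)$. So Theorem
\ref{thm_cov} also holds for every operator $z^n\frac d{dz}I+A(z)$ with
$n\geq0$ and $A$ holomorphic on $X$, which is the form used in
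\cite{mor}.

\section{Tempered holomorphic solutions}\label{sec_dmod}

Here $X$ is an arbitrary complex curve. The first subsection reduces a
holonomic module, on open sets avoiding a given point, to an operator
\eqref{eq_P}. The second proves the main theorem. The third, which is
not needed for it, treats $\rea$-constructibility.

\subsection{Classical results on $\D$-modules}\label{sub_dmod}

Let $\M$ be a holonomic $\D_X$-module and $p\in X$. We use two standard
facts (see \cite{kashi}). Since $\M$ is coherent, it has near $p$ a
resolution of finite length by free modules $\D_X^{r_j}$ of finite rank.
Since it is holonomic, each element of $\M_p$ is annihilated by a nonzero
operator.

Let $\F$ stand for $\ot$ (resp. $\rho_*\O_X$). Near $p$, $\solt(\M)$
(resp. $\sol(\M)$) is represented by the complex
\begin{equation}\label{eq_complex}
0\lra\F^{r_0}\lra\F^{r_1}\lra\cdots
\end{equation}
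given by the matrices of the resolution. The natural morphism
$\solt(\M)\to\sol(\M)$ is the inclusion of these complexes.

\begin{lem}\label{lem_reduction}
There are a coordinate disc $\Omega$ centered at $p$ and an operator $P$
on $\Omega$ of the form \eqref{eq_P} with the following property. On
every $U\in\opc$ with $\overline U\subset\Omega$ and $p\notin U$, the
complex \eqref{eq_complex} is homotopy equivalent to
$\F^m\overset{P}{\lra}\F^m$, placed in degrees $0$ and $1$.
\end{lem}

\emph{Proof.} Let $z$ be a coordinate centered at $p$, and let
$R:=\D_{X,p}[z^{-1}]$ be the ring of differential operators over the
field $\O_{X,p}[z^{-1}]$. The $R$-module $\M_p[z^{-1}]$ has finitely
many generators, each annihilated by a nonzero operator, so it has
finite dimension $m\geq0$ over this field. Choose a basis, written as a
column $e$, and define $B$ by $\frac d{dz}e=Be$. Division by
$P=\frac d{dz}-B$ shows that
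$$ 0\lra R^m\overset{\cdot P}{\lra}R^m\lra\M_p[z^{-1}]\lra0 $$
is exact. Inverting $z$ in the given resolution of $\M_p$ yields a
second free resolution of the same $R$-module, so the two are homotopy
equivalent. The maps and the homotopies involve finitely many elements
of $R$. Choose $\Omega$ on which all these operators are defined, with
no pole other than $p$. They act on the restriction of $\F$ to $U$,
where $z$ is invertible.
\proofend

\subsection{Existence theorem for holonomic $\D_X$-modules}

\begin{thm}\label{thm_main}
For every holonomic $\D_X$-module $\M$ on a complex curve $X$, the
natural morphism
$$ H^1(\solt(\M))\lra H^1(\sol(\M)) $$
is an isomorphism of sheaves on $\xsa$.
\end{thm}

\emph{Proof.} We apply Lemma \ref{lem_test}. Let $U\in\opc$ and
$p\in X$.

Suppose that $p\in U$. The functor $G\mapsto G_{U,p}$ is exact, and it
sends both $\ot$ and $\rho_*\O_X$ to $\O_{X,p}$. So it turns the
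inclusion of the two complexes \eqref{eq_complex} into an isomorphism,
and the same holds for their cohomology.

Suppose that $p\notin U$, and let $G$ be either of the two sheaves
$H^1$. We show that $G_{U,p}=0$. Take $\Omega$ and $P$ from Lemma
\ref{lem_reduction}. Intersecting $U$ with a small disc, we may suppose
that $\overline U\subset\Omega$ and that a given element of $G_{U,p}$
comes from a section $s\in G(U)$. On $U$, the sheaf $G$ is the cokernel
of $P$ acting on $\F^m$. Hence $s$ is represented by sections
$g_i\in\F(U_i)^m$ on a finite covering $\{U_i\}$ of $U$. Apply Theorem
\ref{thm_cov} to each $U_i$. It gives a neighborhood $W_i$ of $p$ and a
finite covering of $U_i\cap W_i$ on whose members $Pu=g_i$ has a
solution in $\F^m$. For $\F=\rho_*\O_X$, this is so because the members
are simply connected. Therefore $s$ vanishes on $U\cap\bigcap_iW_i$.
\proofend

\subsection{$\rea$-constructibility for tempered holomorphic
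solutions}\label{sub_rc}

The statement below was conjectured in \cite{arx}. It was proved for
curves in \cite{mor} and in every dimension in \cite{mor13}. To recover
it we need three more classical facts, none of which was used above.
\begin{enumerate}
\item[(a)] For $\M$ holonomic, $\RH_{\D_X}(\M,\O_X)$ is constructible
(\cite{k75}).
\item[(b)] The morphism $\solt(\O_X)\to\sol(\O_X)$ is an isomorphism
(\cite{k84}).
\item[(c)] If $V\subset\com$ is bounded, open and subanalytic, then
$H^j(V;\ot)=0$ for $j>0$. Indeed these groups are computed by
$\bar\partial$ acting on the distributions on $V$ which extend to $\com$
(\cite{ast}), and $\bar\partial$ is surjective on the distributions on
$\com$.
\end{enumerate}

\begin{prop}
Let $\M$ be a bounded complex of $\D_X$-modules with holonomic
cohomology and let $G\in D^b_{\rea-c}(\com_X)$. Then
$$ F:=\rho^{-1}\RH_{\com_\xsa}\big(R\rho_*G,\solt(\M)\big) $$
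belongs to $D^b_{\rea-c}(\com_X)$.
\end{prop}

\emph{Proof.} The assertion is local and stable under distinguished
triangles. So we may take for $X$ a small disc centered at $0$, for $\M$
a holonomic module which is locally isomorphic to a power of $\O_X$
outside $0$, and $G=\com_U$ with $U\in\opc$. Let $F'$ be defined like
$F$, with $\sol$ in place of $\solt$. It is $\rea$-constructible by (a).
The morphism $F\to F'$ is an isomorphism outside $0$ by (b). If
$0\in U$, it is also an isomorphism at $0$, as in the proof of Theorem
\ref{thm_main}. It remains to show that, if $0\notin U$, the spaces
$$ H^j(F)_0=\varinjlim_{W\ni0}H^j\big(U\cap W;\solt(\M)\big) $$
have finite dimension.

Take $P$ from Lemma \ref{lem_reduction}, with $N$ as in \eqref{eq_P}.
The set $U$ is contained in a finite union of rotations of $S_N$. By the
Mayer--Vietoris sequence and induction on their number, we may suppose
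that $U\subset S_N$. The limit can then be taken over the sets
$U\cap\{x<\ep\}$. By Lemma \ref{lem_horns}, these are disjoint unions of
a fixed number $r$ of horns. For each horn $V$, (c) shows that
$R\Gamma(V;\solt(\M))$ is represented by $P:\ot(V)^m\to\ot(V)^m$. This
map is surjective by Proposition \ref{prop_horn}, and its kernel has
dimension at most $m$. Hence $H^j(F)_0=0$ for $j\neq0$, and
$\dim H^0(F)_0\leq rm$.
\proofend

\end{document}
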